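\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title[The Picard group of a torus quotient of a flag variety]
{A short calculation of the Picard rank for Mumford's quotient of a flag
variety by a maximal torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhgoon's theorem, which describes the rational Picard
group of the quotient $(G/B)^{ss}/\!\!/T$ for a semisimple group $G$ without
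factors of type $A_n$. The analysis of supports of semistable orbits is replaced
by averaging a weight over a reflection subgroup of the Weyl group. The proof
also solves the linear conditions of the theorem and gives a closed formula for
the rank.
\end{abstract}

\maketitle

Fix a semisimple group $G$ over an algebraically closed field $k$ of
characteristic zero, a Borel subgroup $B$ and a maximal torus $T\subset B$. A
strictly dominant weight $\chi$ gives an embedding $gB\mapsto[gv_\chi]$ of
$X=G/B$ into $\mathbb P(V(\chi))$, where $v_\chi$ is a highest vector of the
simple module $V(\chi)$. The action of $T$ on $V(\chi)$ determines the open set
$X^{ss}$ of semistable points and Mumford's quotient
$\pi\colon X^{ss}\to X^{ss}/\!\!/T$. For $G$ without factors of type $A_n$,
V.~S.~Zhgoon \cite[Theorem 3.1]{Zh1} described $\Pic(X^{ss}/\!\!/T)\otimes\Q$ by
a system of linear conditions, indexed by Schubert cells and root subsystems. We
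reprove this theorem. On the way we find that
$$\rk\Pic(X^{ss}/\!\!/T)=\dim E+\dim\bigcap_{w\in W}wE,$$
where $W$ is the Weyl group and $E$ is the intersection of all subspaces that are
spanned by roots and contain $\chi$.

Let us recall what semistability means for a torus. The \emph{weights} of a point
$x=gB$ are the weights of the nonzero components of $gv_\chi$. Their convex hull
is the \emph{support} $\supp(x)$. The point is semistable if some $T$-invariant
form of positive degree does not vanish at it. In a weight basis the invariant
forms are spanned by monomials of weight zero, so
$$x\in X^{ss}\iff 0\in\supp(x).$$
In particular, $X^{ss}$ is stable under $N_G(T)$.

The main work in \cite{Zh1} is to construct a semistable point with a given root
subsystem in a given Schubert cell. For this an extremal weight is joined to zero
by a broken line along the highest roots of a chain of subsystems, and the
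components along this line are shown to be nonzero. Type $A_n$ is treated in
\cite{Zh2}. S.~S.~Kannan and S.~K.~Pattanayak \cite[Lemma 2.1]{KaP} used the
Bruhat order to decide which Schubert varieties meet $X^{ss}$. S.~Kumar \cite{Ku}
determined when the polarizing bundle itself descends. The weights for which all
semistable points are stable were characterized by E.~Strickland \cite{St}, and
by S.~Kumar and D.~Prasad \cite[\S3]{KuP}. For recent work on geometric quotients
of Picard rank $2\rk G$ see \cite{BBS}.

The work closest to our argument is \cite[\S3]{KuP}. There semistable points are
found on orbits of Levi subgroups, by means of a theorem on zero weight spaces,
and stable points of $X$ are found by making all extremal coordinates nonzero.
Our Proposition~\ref{key} applies the second device in the first situation. The
simplification comes from the observation that this easy existence statement is
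enough for Zhgoon's theorem: \emph{one never needs to know which Schubert cell
contains the semistable point}. The necessary conditions so obtained are at least
as strong as Zhgoon's, and his are sufficient by a direct computation.

In the first part we compute stabilizers and bound the codimension of the
unstable set. In the second part we construct semistable points. In the third
part we prove the theorem. Besides the standard structure theory of $G$ and $G/B$
we use only the general descent criterion for line bundles, which is also quoted
in \cite{Zh1}. No result of the papers discussed above is assumed.

\medskip
{\bf Notations and conventions.}
\smallskip

We take $G$ simply connected. This affects neither $X^{ss}$, nor the quotient,
nor the rational equivariant Picard groups.

$\Xi$ is the character lattice of $T$. The space $\Xi_\Q=\Xi\otimes\Q$ carries a
$W$-invariant scalar product $(\cdot\,,\cdot)$, by which we view one-parameter
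subgroups of $T$ as vectors in $\Xi_\Q$. An element of $W$ and its representative
in $N_G(T)$ are denoted by the same letter, and $w_0$ is the longest element.

$\Delta$, $\Delta^\pm$, $\Pi$ are the sets of all, of positive or negative, and
of simple roots, and $\Delta_w=\Delta^+\cap w\Delta^-$. A root $\alpha$ has the
root space $\mathfrak g_\alpha$, the root subgroup $U_\alpha$ and the reflection
$s_\alpha$. The fundamental weights are $\pi_\alpha$, $\alpha\in\Pi$.

$\langle R\rangle$ and $\cone R$ are the linear span and the convex cone
generated by $R\subset\Xi_\Q$. We put $A=\cone\Delta^+$ and
$W^{st}_\chi=\{w\in W: -w\chi\in A\}$.

A \emph{flat} is a subspace of $\Xi_\Q$ spanned by roots; $\Xi_\Q$ itself is a
flat. Thus $E$ is the intersection of the flats containing $\chi$.

$\Pic_T$ is the group of $T$-linearized line bundles, and $T_x$ is the stabilizer
of $x$.

\section{Semistability in a Schubert cell}

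By the Bruhat decomposition \cite[28.4]{Hum}, each point of $BwB/B$ has a unique
expression
$$x=\exp(\xi)wB,\qquad \xi\in\bigoplus_{\alpha\in\Delta_w}\mathfrak g_\alpha .$$
Let $R(x)\subset\Delta_w$ be the set of roots at which $\xi$ has a nonzero
component. The statements of this part, and the ideas of their proofs, are
already present in \cite{Zh1}.

\begin{lemma}\label{cell}
Let $x=\exp(\xi)wB$ be as above.

{\rm(i)} $T_x=\bigcap_{\alpha\in R(x)}\Ker\alpha$, and this group commutes with
$\exp(\xi)$.

{\rm(ii)} $w\chi\in\supp(x)\subset w\chi+\cone R(x)$. In particular,
$-w\chi\in\cone R(x)$ if $x$ is semistable.
\end{lemma}

\begin{proof}
We have $tx=\exp(\mathrm{Ad}(t)\xi)wB$ for $t\in T$, so (i) follows from the
uniqueness of $\xi$. In the expansion
$\exp(\xi)wv_\chi=wv_\chi+\xi wv_\chi+\cdots$ the first term has weight $w\chi$.
The weights in the other terms differ from $w\chi$ by nonempty sums of roots from
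$R(x)\subset\Delta^+$. This gives (ii).
\end{proof}

\begin{proposition}\label{codim}
If $G$ has no factors of type $A_n$, then $X\setminus X^{ss}$ has codimension at
least two. Consequently the restriction $\Pic_T(X)\to\Pic_T(X^{ss})$ is an
isomorphism.
\end{proposition}

\begin{proof}
If $x\notin X^{ss}$, some linear form $(\cdot\,,\lambda)$ is positive on
$\supp(x)$. Translating $x$ by $N_G(T)$, we may assume that $\lambda$ is
dominant. If now $x\in BwB/B$, then $(w\chi,\lambda)>0$ by Lemma~\ref{cell}, so
$w\notin W^{st}_\chi$. Hence $X\setminus X^{ss}$ is covered by finitely many
translates of cells with $w\notin W^{st}_\chi$.

The cells of codimension at most one correspond to $w_0$ and $w_0s_\alpha$,
$\alpha\in\Pi$. Since $w_0A=-A$, we must check that $\chi$ and $s_\alpha\chi$ lie
in $A$. All fundamental weights lie in $A$, and $s_\alpha$ fixes each of them
except $\pi_\alpha$, which goes to $\pi_\alpha-\alpha$. So it is enough that the
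coefficient of $\alpha$ in $\pi_\alpha$ be at least $1$. By
\cite[Planches II--IX]{Bou}, the least such coefficient is $1$ for
$B_n,C_n$ $(n\geqslant2)$ and $D_n$ $(n\geqslant4)$, $4/3$ for $E_6$, $3/2$ for
$E_7$, and $2$ for $E_8,F_4,G_2$.

Finally, $X$ is smooth, so line bundles and their linearizations extend uniquely
across a closed invariant subset of codimension at least two.
\end{proof}

\section{Supports containing zero}

For a flat $F$ let $G_F$ be the connected subgroup generated by the $U_\alpha$,
$\alpha\in\Delta\cap F$. It contains representatives of the group $W_F$ generated
by the $s_\alpha$, $\alpha\in\Delta\cap F$. It commutes with every one-parameter
subgroup of $T$ orthogonal to $F$.

\begin{proposition}\label{key}
If $w\in W$ and $w\chi\in F$, then the orbit $G_FwB/B$ contains a semistable
point.
\end{proposition}

\begin{proof}
For each $u\in W_F$, the points of the orbit that have $uw\chi$ among their
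weights form an open subset. It is nonempty, as it contains $uwB$. The orbit is
irreducible, so some point $x$ lies in all these subsets. Then $\supp(x)$
contains
$$\frac1{|W_F|}\sum_{u\in W_F}uw\chi .$$
This vector lies in $F$. Being fixed by $W_F$, it is also orthogonal to the roots
that span $F$. Hence it is zero.
\end{proof}

This is all that the main theorem requires, and the reader may pass to the third
part. For completeness we show that the finer result \cite[Theorem 2.1]{Zh1},
which we have bypassed, can also be read off from extremal weights. For
$F=\Xi_\Q$ compare \cite[Lemma 2.1]{KaP}.

\begin{proposition}[not used below]\label{fine}
Let $F$ be a flat, $K=\cone(\Delta^+\cap F)$ and $-w\chi\in K$. Then
$\exp(\xi)wB$ is semistable for general
$\xi\in\bigoplus_{\alpha\in\Delta_w\cap F}\mathfrak g_\alpha$.
\end{proposition}

\begin{proof}
The points $\exp(\xi)wB$ form the orbit of $wB$ under the group generated by the
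$U_\alpha$, $\alpha\in\Delta^+\cap F$. Let $Z$ be the closure of this orbit, and
let $P$ be the convex hull of the weights $u\chi$ with $u\in W$, $uB\in Z$. Since
$Z$ is irreducible, the support of its general point contains $P$. We show that
$0\in P$.

The polytope $P\cap(-K)$ contains $w\chi$. Choose a point $\tau$ in it with the
greatest sum of coordinates in the basis $\Pi$, and write
$\tau=-\sum c_\alpha\alpha$ with $\alpha\in\Delta^+\cap F$, $c_\alpha\geqslant0$.
Suppose $\tau\ne0$. From $(\tau,\tau)>0$ we get a root $\alpha$ with $c_\alpha>0$
and $(\tau,\alpha)<0$. Express $\tau$ as a convex combination, with positive
coefficients, of weights $u\chi$ with $uB\in Z$. One of them satisfies
$(u\chi,\alpha)<0$. Then $\alpha\in\Delta_u$, so the closure of the curve
$U_\alpha uB/B\subset Z$ contains $s_\alpha uB$. Thus
$s_\alpha u\chi=u\chi+m\alpha\in P$ with $m>0$. It follows that
$\tau+\varepsilon\alpha\in P\cap(-K)$ for small $\varepsilon>0$, contrary to the
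choice of $\tau$.
\end{proof}

\begin{remark}
A one-parameter subgroup fixes a semistable point $x$ exactly when it is
orthogonal to $\supp(x)$. So $\langle\supp(x)\rangle=\langle R(x)\rangle$ by
Lemma~\ref{cell}(i). By Lemma~\ref{cell}(ii) and Proposition~\ref{fine}, the
spans of supports of semistable points of $BwB/B$ are therefore the flats $F$
with $F=\langle\Delta_w\cap F\rangle$ and $-w\chi\in\cone(\Delta_w\cap F)$. This
recovers the description in \cite[\S2]{Zh1}.
\end{remark}

\section{The rank of $\Pic(X^{ss}/\!\!/T)$}

For $\mu=(\mu_0,\mu_1)\in\Xi\oplus\Xi$ let $M_\mu$ be the line bundle on $X$
whose points are the classes $[g,z]$, $g\in G$, $z\in k$, with the relation and
the action
$$[gb,z]=[g,\mu_0(b)z]\quad(b\in B),\qquad t[g,z]=[tg,\mu_1(t)z]\quad(t\in T).$$
The map $\mu\mapsto M_\mu$ is an isomorphism $\Xi\oplus\Xi\to\Pic_T(X)$, because
$\Pic(X)\cong\Xi$ and two linearizations of a bundle differ by a character
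\cite{KKV}. If $t$ commutes with $g$, then $tgw=gw(w^{-1}tw)$. This gives the
following rule.

\smallskip
\noindent$(*)$ \emph{If $t\in T$ commutes with $g\in G$, then $t$ fixes $gwB$ and
acts on the fiber of $M_\mu$ over this point by the character $w\mu_0+\mu_1$.}
\smallskip

We use Kempf's descent criterion (\cite[Th\'eor\`eme 2.3]{DN}, \cite[\S4]{KKV}),
which holds for any good quotient by a reductive group in characteristic zero:
\emph{the map $\pi^*\colon\Pic(X^{ss}/\!\!/T)\to\Pic_T(X^{ss})$ is injective, and
a bundle lies in its image if and only if $T_x$ acts trivially on its fiber over
$x$ for every $x\in X^{ss}$.}

\begin{theorem}\label{main}
Let $G$ be semisimple and $\chi$ strictly dominant. For
$\mu=(\mu_0,\mu_1)\in\Xi_\Q\oplus\Xi_\Q$ the following conditions are equivalent.

{\rm(a)} The class of $\mu$ in $\Pic_T(X^{ss})\otimes\Q$ lies in
$\pi^*\Pic(X^{ss}/\!\!/T)\otimes\Q$.

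{\rm(b)} $w\mu_0+\mu_1\in F$ for every $w\in W^{st}_\chi$ and every flat $F$ such
that $0\in w\chi+\cone(\Delta_w\cap F)$.

{\rm(c)} $\mu_0\in E$ and $W\mu_1\subset E$.

If $G$ has no factors of type $A_n$, then $\Pic(X^{ss}/\!\!/T)$ is a free abelian
group whose rank is the dimension of the space of such $\mu$, namely
$\dim E+\dim\bigcap_{w\in W}wE$.
\end{theorem}

\begin{remark}
The equivalence of (a) and (b), together with the equality of the rank and the
dimension, is \cite[Theorem 3.1]{Zh1}. The saturated subsystems of that paper are
the sets $\Delta\cap F$. Our $w$ is written there as $ww_0$, so that our
$\Delta_w$ appears as $\Delta^+\cap w\Delta^+$. The exclusion of type $A_n$ is a
standing assumption of that calculation, and the statement on the rank needs it:
for $SL_2$ the quotient is a point, while every $\mu$ satisfies (c).
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
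None of the conditions changes when $\mu$ is multiplied by a positive integer.

(a)$\Rightarrow$(c). We may assume that $\mu$ is integral and that $M_\mu$
descends. Let $F$ be a flat containing $\chi$, and let $w\in W$ be arbitrary. The
flat $wF$ contains $w\chi$, so Proposition~\ref{key} gives a semistable point
$gwB$ with $g\in G_{wF}$. Every one-parameter subgroup $\lambda$ orthogonal to
$wF$ commutes with $g$. By $(*)$ and the descent criterion,
$(w\mu_0+\mu_1,\lambda)=0$. Hence $w\mu_0+\mu_1\in wF$. As $F$ was arbitrary,
$$\mu_0+w^{-1}\mu_1\in E\qquad\text{for all }w\in W.$$
The only $W$-invariant vector is zero, so averaging over $w$ gives $\mu_0\in E$.
Subtracting $\mu_0$, we get $W\mu_1\subset E$.

(c)$\Rightarrow$(b). For $w$ and $F$ as in (b), the flat $w^{-1}F$ contains
$\chi$. Therefore $\mu_0+w^{-1}\mu_1\in E\subset w^{-1}F$.

(b)$\Rightarrow$(a). Let $x=\exp(\xi)wB$ be semistable. By Lemma~\ref{cell}(ii)
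we have $-w\chi\in\cone R(x)$, so (b) applies to $w$ and
$F=\langle R(x)\rangle$. Thus $w\mu_0+\mu_1$ is a rational combination of roots
from $R(x)$. There are finitely many pairs $(w,R(x))$, so after multiplying $\mu$
we may assume that $\mu$ and all these combinations are integral. By
Lemma~\ref{cell}(i) and $(*)$, the group $T_x$ then acts trivially on the fiber
of $M_\mu$ over $x$, for every $x\in X^{ss}$. Hence $M_\mu$ descends.

If $G$ has no factors of type $A_n$, then $\Pic_T(X^{ss})=\Xi\oplus\Xi$ by
Proposition~\ref{codim}. So $\pi^*$ identifies $\Pic(X^{ss}/\!\!/T)$ with a
subgroup of this lattice. By (c), its rational span is
$E\oplus\bigcap_{w\in W}wE$.
\end{proof}

\begin{corollary}\label{simple}
Let $G$ be simple and not of type $A_n$. If $\chi$ lies on no hyperplane spanned
by roots, then $\rk\Pic(X^{ss}/\!\!/T)=2\rk G$. Otherwise the rank is the
dimension of the intersection of all such hyperplanes through $\chi$.
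\end{corollary}

\begin{proof}
A basis of a flat consisting of roots extends to such a basis of $\Xi_\Q$, so
every proper flat is an intersection of hyperplanes spanned by roots. Since $W$
acts irreducibly on $\Xi_\Q$, the subspace $\bigcap_w wE$ is zero unless
$E=\Xi_\Q$.
\end{proof}

\begin{example}
We return to \cite[Example 3.4]{Zh1}, where $G$ is of type $B_4$ and
$\chi=(20,10,9,1)$ in the standard coordinates $a_1,\dots,a_4$. The hyperplanes
spanned by roots are orthogonal to the $W$-conjugates of the fundamental weights,
so their equations are $\sum c_ia_i=0$ with $c_i\in\{0,\pm1\}$ not all zero.
Exactly two of them pass through $\chi$, namely $a_1=a_2+a_3+a_4$ and
$a_2=a_3+a_4$. By Corollary~\ref{simple}, $\rk\Pic(X^{ss}/\!\!/T)=2$.
\end{example}

\end{document}
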